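\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,mathtools}
\usepackage[left=3cm, right=3cm]{geometry}
\usepackage{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{label={(\roman*)}}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\pd}{\partial}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tm}{t_{\max}}
\renewcommand{\bar}{\overline}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

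\title[Limits of the HCF on complex homogeneous manifolds]{Limits of the Hermitian curvature flow\\ on complex homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the limiting behavior of Ustinovskiy's Hermitian curvature flow (HCF) for induced metrics on complex homogeneous manifolds. On every solvable complex Lie group we prove that the suitably scaled flow converges to an algebraic soliton. For every other group, and every initial metric, we prove that the singularity is of Type~I. Under a reality assumption we find the pinching limit on semisimple groups and obtain shrinking solitons as blow-up limits. We show that Ustinovskiy's pinching conjecture fails on an open set of metrics for each simple Lie algebra other than $\mf{sl}(2,\C)$, and we determine when it holds near the Killing metric. Finally, we construct new HCF-Einstein metrics, answering questions of Ustinovskiy and Stanfield.
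\end{abstract}
\maketitle

\section{Introduction}

The Hermitian curvature flows of Streets and Tian~\cite{st-ti} extend the K\"ahler-Ricci flow to arbitrary Hermitian manifolds. Ustinovskiy~\cite{us-16} found that one of them,
\begin{equation}\label{eq:HCF}
\pd_t g_{i\bar j}=-g^{m\bar n}\Omega_{m\bar n i\bar j}-\tfrac12 g^{m\bar n}g^{p\bar s}T_{mp\bar j}T_{\bar n\bar s i},
\end{equation}
preserves Griffiths non-negativity. Here $\Omega$ and $T$ are the curvature and the torsion of the Chern connection. We call~\eqref{eq:HCF} the HCF. Applications to uniformization require an understanding of its singularities, and complex homogeneous manifolds $G/H$ are the basic test case.

A positive Hermitian form $h$ on the dual of the Lie algebra $\mf g$ of $G$ induces a metric on $G/H$. By~\cite{us-17}, on such metrics the HCF reduces to the equation $\pd_th=h^\#$, where $\#$ is Hamilton's quadratic operation. The same paper establishes a trichotomy: solutions grow polynomially for nilpotent $\mf g$, grow exponentially for the other solvable $\mf g$, and blow up at a finite time $\tm$ in all remaining cases. For simple $\mf g$ the Killing form $\kappa$ of a compact real form is HCF-Einstein, i.e., $\kappa^\#$ is proportional to $\kappa$. Ustinovskiy conjectured that every solution pinches towards a conjugate of $\kappa$ \cite[Conj.\,5.4]{us-17}, and asked whether the multiples of $\kappa$ are the only positive solutions of $h^\#=\lambda h$ on a compact simple Lie algebra \cite[Problem~4.7]{us-17}.

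Convergence to solitons has since been studied for special groups. Pujia~\cite{pu} treated 2-step nilpotent groups. Stanfield~\cite{st-1} proved convergence along some sequence of times for nilpotent groups, and along a subsequence of any sequence for almost-abelian groups. In~\cite{st-2} he disproved the pinching conjecture for $SL(N,\C)$, $N\ge3$, using a three-parameter family of metrics, and asked for HCF-Einstein metrics on perfect groups which are not semisimple.

In this paper we sharpen each case of the trichotomy, for all Lie algebras and all initial data, and decide the pinching conjecture for every simple group.
\begin{enumerate}
\item Let $\mf g$ be solvable and non-abelian. Then $(\mf g,th(t))$ converges to an expanding algebraic soliton if $\mf g$ is nilpotent, and $(\mf g,h(t))$ converges to a steady one otherwise. No passage to subsequences is needed (Theorem~\ref{thm:solvable}).
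\item Let $\mf g$ be non-solvable. Then $|\Omega|+|T|^2\le C/(\tm-t)$ on every $G/H$, and on $G$ this rate is exact (Theorem~\ref{thm:typeI}).
\item Assume moreover that on each simple quotient of $\mf g$ the form $h(0)$ comes from a compact real form. Then a shrinking soliton arises as a blow-up limit, and for semisimple $\mf g$ the forms $(\tm-t)h(t)$ converge to an HCF-Einstein form on a semisimple subalgebra. If all simple quotients are $\mf{sl}(2,\C)$, the assumption is automatic and the whole rescaled flow converges to a soliton (Theorems~\ref{thm:real} and~\ref{thm:shrinker}).
\item For each simple $\mf g\not\simeq\mf{sl}(2,\C)$ the pinching conjecture fails on an open set of metrics. It holds near $\kappa$ precisely for $\mf{sl}(2,\C)$, for $\mf{so}(N,\C)$ with $N\ge7$, and for the exceptional algebras (Theorem~\ref{thm:pinching}).
\item Ustinovskiy's uniqueness problem has a negative answer for $\mf{su}(N)$, $N\ge5$, for $\mf{so}(N)$, $N\ge 7$, and for all exceptional algebras. The perfect group $G_2\ltimes\C^7$ carries an HCF-Einstein metric (Theorem~\ref{thm:einstein} and Example~\ref{ex:g2}).
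\end{enumerate}
We have not been able to remove the reality assumption from (iii); see Problem~\ref{pr:open}.

Statement (ii) is an analogue of B\"ohm's theorem on the homogeneous Ricci flow~\cite{bo}. His proof uses the fact that Ricci-flat homogeneous spaces are flat. Ours has to exclude the steady solitons of~(i) as singularity models, and it does so by an argument over a non-Archimedean field. Both (i) and (ii) rest on the observation that all Taylor coefficients of $h(t)$ are non-negative.

\section{Hermitian curvature flow and operation \#}\label{sec:prelim}

This section sets up the notation and records two structural properties of the flow.

Let $\mf g$ be a complex Lie algebra of dimension $n$, and let $\Sym^{1,1}(\mf g)\subset\mf g\otimes\bar{\mf g}$ be the space of Hermitian forms on $\mf g^*$. A \emph{frame} of a positive form $h$ is a basis $e_1,\dots,e_n$ of $\mf g$ with $h=\sum e_i\otimes\bar e_i$, i.e., an orthonormal basis of the metric $h^{-1}$. Put
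\[
(x\otimes\bar y)\#(z\otimes\bar w)=[x,z]\otimes\bar{[y,w]},\qquad h^\#=\tfrac12h\#h.
\]
This operation commutes with homomorphisms, and $h\#k\ge0$ for $h,k\ge0$. Throughout, $h(t)$, $t\in[0,\tm)$, is the maximal solution of
\begin{equation}\label{eq:ODE}
\pd_th=h^\#,\qquad h(0)=h_0>0.
\end{equation}
For $c>0$ the curve $ch(ct)$ solves the same differential equation. On a homogeneous manifold $G/H$, evaluation of vector fields turns $h$ into a metric $\mathrm{ev}(h)$ on the cotangent bundle. Its inverse is the \emph{induced metric}.

\begin{theorem}[{\cite[Theorems 5.1, 6.2, 6.3]{us-17}}]\label{thm:us}
The metrics induced by $h(t)$ solve the HCF on $G/H$. One has $\tm=\infty$ if and only if $\mf g$ is solvable. In that case $h(t)$ has at most polynomial growth if and only if $\mf g$ is nilpotent.
\end{theorem}

Following Lauret~\cite{la}, we compare metrics through their structure constants. Let $\mc L$ be the quotient of the variety of Lie brackets on $\C^n$ by $U(n)$. The structure constants $\mu_{ij}^l$ of a frame of $h$ define a point $[\mf g,h]\in\mc L$, which determines the pair $(\mf g,h)$ up to isomorphism. Convergence in $\mc L$ implies smooth convergence of the corresponding metrics on the groups, in exponential coordinates near the identity. The function
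\[
R(h):=\tr(h^{-1}h^\#)=\sum_{i<j}\sum_l|\mu_{ij}^l|^2
\]
is proper on $\mc L$ and is a constant multiple of $|T|^2$ for the induced metric on $G$. It satisfies $R(ch)=cR(h)$ and $R(h(t))=\pd_t\log\det h(t)$. We will often use that solutions of~\eqref{eq:ODE} depend continuously on the bracket, on compact subintervals of the interval of existence.

\begin{definition}
A pair $(\mf g,h)$ with $h>0$ is a \emph{soliton} if
\[
h^\#=\lambda h+(D\otimes1+1\otimes\bar D)h
\]
for some $\lambda\in\R$ and some derivation $D$. It is \emph{shrinking}, \emph{steady} or \emph{expanding} if $\lambda>0$, $\lambda=0$ or $\lambda<0$. It is \emph{algebraic} if $D$ can be chosen self-adjoint, and \emph{HCF-Einstein} if $D$ can be chosen zero.
\end{definition}

A \emph{monomial} $w$ is a formal iterated bracket in $n$ letters. We write $|w|$ for its length and $w(e)$ for its value on a tuple $e=(e_1,\dots,e_n)$.

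\begin{lemma}\label{lem:series}
There are universal constants $c_w>0$ such that, for any frame $e$ of $h_0$,
\begin{equation}\label{eq:series}
h(t)=\sum_wc_w\,t^{|w|-1}\,w(e)\otimes\bar{w(e)},\qquad 0\le t<\tm.
\end{equation}
The Taylor coefficients of $h(t)^{\otimes p}$ and of $\det h(t)$ at $0$ are non-negative, and for $t>0$
\begin{equation}\label{eq:harnack}
h''+t^{-1}h'-h'h^{-1}h'\ge0.
\end{equation}
If $\mf g$ is nilpotent, then $\det h(t)$ is a polynomial and $tR(h(t))\le n^2$.
\end{lemma}
\begin{proof}
The Taylor coefficients satisfy $(j+1)h_{j+1}=\frac12\sum_{a+b=j}h_a\#h_b$. This gives~\eqref{eq:series} near $0$, with $c_w=1$ for letters and $c_{[v,w]}=c_vc_w/(2|v|+2|w|-2)$. In particular $h_j\ge0$. For $\xi\in\mf g^*$ the function $h(t)(\xi,\bar\xi)$ is real analytic on $[0,\tm)$, so its series converges there by Pringsheim's theorem. Tensor products of non-negative forms are non-negative, and $\det h$ is the restriction of $h^{\otimes n}$ to $\Lambda^n\mf g^*$. Inequality~\eqref{eq:harnack} follows by taking the Schur complement in
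\[
\begin{pmatrix}h&th'\\ th'&t^2h''+th'\end{pmatrix}=\sum_jt^j\begin{pmatrix}h_j&jh_j\\ jh_j&j^2h_j\end{pmatrix}\ge0.
\]
If $\mf g$ is nilpotent, then $w(e)=0$ for $|w|>n$. So $\det h$ is a polynomial of degree at most $n^2$ with non-negative coefficients, and the last claim follows.
\end{proof}

Let $\mf n\subset\mf g$ be a nilpotent ideal. Put $\mf n^0=\mf g$, $\mf n^1=\mf n$ and $\mf n^{a+1}=[\mf n,\mf n^a]$ for $a\ge1$. Choose complements $\mf n^a=V_a\oplus\mf n^{a+1}$, and let $\rho_a$ be the representation of $\mf g/\mf n$ on $V_a\simeq\mf n^a/\mf n^{a+1}$. Denote by $h_{ab}\in V_a\otimes\bar V_b$ the blocks of $h$.

\begin{lemma}\label{lem:triangular}
The block $h_{00}$ solves~\eqref{eq:ODE} on $\mf g/\mf n$. For $(a,b)\ne(0,0)$,
\begin{equation}\label{eq:triangular}
\pd_th_{ab}=(\rho_a\otimes\bar\rho_b)(h_{00})\,h_{ab}+q_{ab},
\end{equation}
where $q_{ab}$ is quadratic in the blocks $h_{a'b'}$ with $a'+b'<a+b$. In particular, $h$ and $h_{00}$ have the same existence time.
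\end{lemma}
\begin{proof}
Since $[\mf n^a,\mf n^b]\subset\mf n^{a+b}$, a product $h_{a'b'}\#h_{a''b''}$ contributes to the block $(a,b)$ only if $a'+a''\le a$ and $b'+b''\le b$. This gives~\eqref{eq:triangular}. These equations are linear when solved in the order of increasing $a+b$.
\end{proof}

\section{HCF on solvable Lie groups}

In this section $\mf g$ is solvable. Apply Lemma~\ref{lem:triangular} with $\mf n=[\mf g,\mf g]$. The block $h_{00}$ is constant, so all entries of $h(t)$ are \emph{exponential polynomials}, i.e., finite sums $\sum p_\lambda(t)e^{\lambda t}$ with $\lambda\in\C$ and polynomials $p_\lambda\ne0$. The exponents need not be real, but positivity prevents the leading terms from oscillating. Call an exponential polynomial \emph{admissible} if its Taylor coefficients at $0$ are non-negative.

\begin{lemma}\label{lem:admissible}
Let $f\ne0$ be admissible. There are $c>0$, $\gamma\ge0$ and an integer $a\ge0$ such that
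\[
f\sim ct^ae^{\gamma t},\qquad f'/f=\gamma+a/t+O(t^{-2})\qquad\text{as }t\to\infty.
\]
If $\gamma=0$, then $f$ is a polynomial.
\end{lemma}
\begin{proof}
Let $\gamma=\max\operatorname{Re}\lambda$. As $f$ is non-decreasing on $[0,\infty)$, we have $\gamma\ge0$. For $z\in\C$ we have $|f(z)|\le f(|z|)\le C(1+|z|)^Ce^{\gamma|z|}$. The exponential type of $f$ equals $\max|\lambda|$, so $|\lambda|\le\gamma$ for all exponents. Hence $\gamma$ is the only exponent with real part $\gamma$, and all claims follow.
\end{proof}

We apply this to the invariants of the bracket. For a holomorphic homogeneous polynomial $Q$ of degree $q$ in the structure constants, define a function on $\mc L$ by
\[
I_Q(\mu)=\int_{U(n)}|Q(u\cdot\mu)|^2\,du.
\]
We write $I_Q(h)$ for its value at $[\mf g,h]$, so that $I_Q(ch)=c^qI_Q(h)$. The next lemma holds for any Lie algebra.

\begin{lemma}\label{lem:invariants}
The functions $I_Q$ separate the points of $\mc L$. For each $Q$ one has $I_Q(h)=\ell(h^{\otimes p})/(\det h)^q$, where $p=q(n+1)$ and $\ell$ is a linear functional which is non-negative on non-negative forms.
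\end{lemma}
\begin{proof}
Invariant polynomials in $\mu,\bar\mu$ separate the orbits of a compact group. They are spanned by the averages of products $Q_1\bar Q_2$ of homogeneous polynomials. If $\deg Q_1\ne\deg Q_2$, the average vanishes because $U(n)$ contains the scalars. Otherwise it is a combination of functions $I_Q$ by polarization.

Fix a basis of $\mf g$ and regard a frame as a matrix $E$ with $h=EE^*$ and structure constants $\mu_E$. Then $(\det E)^qQ(\mu_E)$ is a homogeneous polynomial of degree $p$ in $E$. It can therefore be written as $\sum_\pi\tr(C_\pi\pi(E))$, where $\pi$ runs over pairwise inequivalent irreducible summands of $(\C^n)^{\otimes p}$. Replacing $E$ by $Eu$ and using Schur orthogonality we get
\[
(\det h)^qI_Q(h)=\sum_\pi\frac{\tr(C_\pi\pi(h)C_\pi^*)}{\dim\pi}.
\]
It remains to note that $\pi(h)$ is a restriction of $h^{\otimes p}$.
\end{proof}

\begin{theorem}\label{thm:solvable}
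Let $\mf g$ be solvable and non-abelian, and let $h_0>0$ be arbitrary. As $t\to\infty$,
\begin{enumerate}
\item if $\mf g$ is nilpotent, $[\mf g,th(t)]$ converges to a non-abelian expanding algebraic soliton;
\item otherwise $[\mf g,h(t)]$ converges to a non-abelian steady algebraic soliton.
\end{enumerate}
\end{theorem}
\begin{proof}
The function $\det h(t)$ is admissible and non-constant, so $R(h(t))=\gamma+a/t+O(t^{-2})$. In case (i) we have $\gamma=0$ and $a>0$. In case (ii) we have $\gamma>0$: otherwise $\det h$ would be a polynomial, and $h(t)\ge h_0$ would have polynomial growth, contrary to Theorem~\ref{thm:us}. So in both cases $R$ has a finite positive limit along the curve in the statement, and this curve is precompact in $\mc L$.

By Lemmas~\ref{lem:series} and~\ref{lem:invariants}, along this curve each $I_Q$ is a quotient of admissible functions. Being bounded, it converges by Lemma~\ref{lem:admissible}. Since the $I_Q$ separate points, the curve converges to some $[\mf g_\infty,k]$, and $R(k)>0$.

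To identify the limit we use the equality case of~\eqref{eq:harnack}, as Hamilton did for eternal Ricci flows~\cite{ha-93}. Choose a frame of $k$ in which $k^\#$ is a diagonal matrix $P=\operatorname{diag}(p_1,\dots,p_n)$, and let $\mu_{ij}^l$ be its structure constants.

In case (ii), the solution $k(s)$ with $k(0)=k$ is the limit of the solutions $s\mapsto h(t+s)$. Hence $R(k(s))=\gamma$ and $k''-k'k^{-1}k'\ge0$. The trace of the last form with respect to $k(s)$ is $\pd_sR=0$, so the form vanishes. Thus $k'k^{-1}$ is constant and $k(s)=e^{sP}$. The diagonal entries of $k^\#=k'$ read
\[
\sum_{i<j}|\mu_{ij}^l|^2e^{s(p_i+p_j)}=p_le^{sp_l}.
\]
So $\mu_{ij}^l\ne0$ forces $p_l=p_i+p_j$, which means that $P$ is a derivation.

In case (i), the solution $k(s)$, $s\ge1$, with $k(1)=k$ is the limit of the solutions $s\mapsto th(ts)$. Now $R(k(s))=a/s$, and the form $k''+s^{-1}k'-k'k^{-1}k'\ge0$ has trace $\pd_sR+R/s=0$. Thus $sk'k^{-1}$ is constant and $k(s)=s^P$. As before, $\mu_{ij}^l\ne0$ forces $p_l-1=p_i+p_j$. So $P+\mathrm{Id}$ is a derivation, and $k$ is an algebraic soliton with $\lambda=-1$.
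\end{proof}

\section{Blow-up rate of the HCF solutions}

We now turn to non-solvable Lie algebras, for which $\tm<\infty$.

\begin{theorem}\label{thm:typeI}
Let $\mf g$ be non-solvable and let $h_0>0$ be arbitrary. There are $c,C>0$ such that
\[
\frac{c}{\tm-t}\le R(h(t))\le\frac{C}{\tm-t},\qquad h(t)\le\Bigl(\frac{\tm}{\tm-t}\Bigr)^{C}h_0.
\]
On every homogeneous manifold $G/H$ the induced metrics satisfy $|\Omega|+|T|^2\le C/(\tm-t)$.
\end{theorem}

The main step is a bound for the spectrum of the operator $\Phi_h=h\#(\cdot)=\sum\ad e_i\otimes\bar{\ad e_i}$ on $\mf g\otimes\bar{\mf g}$. For $m\ge1$ put
\[
F_m(h)=\tr\Phi_h^m=\sum_{i_1,\dots,i_m}|\tr(\ad e_{i_1}\cdots\ad e_{i_m})|^2.
\]
We will show that these functions cannot drift slowly. For a list of monomials $\mathbf w=(w_1,\dots,w_m)$ and a tuple of matrices $A=(A_1,\dots,A_n)$, write
\[
j(\mathbf w)=\sum_i(|w_i|-1),\qquad \tr_{\mathbf w}(A)=\tr\bigl(w_1(A)\cdots w_m(A)\bigr).
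\]

\begin{lemma}\label{lem:valued}
Let $\mathbb K\supset\Q$ be a field with a non-Archimedean absolute value $\|\cdot\|$ equal to $1$ on $\Q\setminus0$, and let $\varepsilon\in\mathbb K$, $0<\|\varepsilon\|<1$. Let $A_1,\dots,A_n$ be square matrices over $\mathbb K$ with entries of absolute value at most $1$. If $\|\tr_{\mathbf w}(A)\|\le\|\varepsilon\|^{j(\mathbf w)}$ for all $\mathbf w$, then $\|\tr_{\mathbf w}(A)\|\le\|\varepsilon\|^{j(\mathbf w)+1}$ whenever $j(\mathbf w)\ge1$.
\end{lemma}
\begin{proof}
Extending the absolute value, we may assume that $\mathbb K$ is algebraically closed. The eigenvalues of $A_i$ have absolute value at most $1$. Replace the space on which the $A_i$ act by the direct sum of its composition factors; this changes neither traces nor eigenvalues. The Lie algebra generated by the $A_i$ is then reductive. So it equals $\mf z\oplus\mf s$, where $\mf s$ is semisimple and $\mf z$ acts by scalars on each irreducible summand $V$. Write
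\[
A_i=Z_i+\varepsilon Y_i,\qquad Z_i\in\mf z,\quad Y_i\in\mf s.
\]
The scalar $Z_i|_V=\tr_V(A_i)/\dim V$ has absolute value at most $1$.

The derived algebra $\mf s$ has a basis $\{v_a\}$ consisting of monomials in $A$. Since $\ad A_i=\varepsilon\ad Y_i$ on $\mf s$, the hypothesis gives
\[
\bigl\|\tr\bigl((\ad Y_{i_1}\cdots\ad Y_{i_r}v_a)\,v_b\bigr)\bigr\|\le1
\]
for all $r$ and all indices. The trace form is non-degenerate on $\mf s$, so the products of the operators $\ad Y_i$ form a bounded subset of $\operatorname{End}(\mf s)$. By the ultrametric inequality their $\Q$-span is bounded too.

Let $\Lambda$ be the Lie algebra over $\Q$ generated by the $Y_i$, and let $y\in\Lambda$. The powers of $\ad y$ are bounded, so its eigenvalues have absolute value at most $1$. Weights of a semisimple Lie algebra are rational combinations of roots. Evaluating them on the semisimple part of $y$, we see that the eigenvalues of $y$ on $V$ also have absolute value at most $1$. Thus $\|\tr_Vy^r\|\le1$ for all $r\ge0$. By the Poincar\'e-Birkhoff-Witt theorem and polarization, the powers $y^r$, $y\in\Lambda$, span the enveloping algebra of $\Lambda$ over $\Q$. Therefore $\|\tr_V(Y_{i_1}\cdots Y_{i_r})\|\le1$ for all products.

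Finally, $w(A)=\varepsilon^{|w|}w(Y)$ if $|w|\ge2$. Substituting $Z_i+\varepsilon Y_i$ for the factors of length one, we get $\|\tr_{\mathbf w}(A)\|\le\|\varepsilon\|^{J}$ with $J=\sum_{|w_i|\ge2}|w_i|$. If $j(\mathbf w)\ge1$, then $J\ge j(\mathbf w)+1$.
\end{proof}

\begin{lemma}\label{lem:drift}
Let $h_\nu$ be positive solutions of~\eqref{eq:ODE} on intervals $[0,S_\nu]$ with $S_\nu\to\infty$. Assume that for each $m$ the sequence $F_m(h_\nu(S_\nu))$ is bounded. Then for all $m$ and all $0<\theta<1$
\[
F_m(h_\nu(\theta S_\nu))-F_m(h_\nu(0))\to0.
\]
\end{lemma}
\begin{proof}
Take a frame $e$ of $h_\nu(0)$. Let $A^\nu$ be a tuple of minimal norm in the closure of the orbit of $(\ad e_1,\dots,\ad e_n)$ under simultaneous conjugation. It has the same traces $\tr_{\mathbf w}$, so~\eqref{eq:series} gives
\begin{equation}\label{eq:Fseries}
F_m(h_\nu(t))=\sum_{\mathbf w=(w_1,\dots,w_m)}c_{w_1}\cdots c_{w_m}\,t^{j(\mathbf w)}\,|\tr_{\mathbf w}(A^\nu)|^2.
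\end{equation}
In particular, for each $\mathbf w$ the sequence $b_{\mathbf w}^\nu:=S_\nu^{j(\mathbf w)/2}|\tr_{\mathbf w}(A^\nu)|$ is bounded.

The tuples $A^\nu$ are bounded as well. Otherwise a subsequence of $A^\nu/|A^\nu|$ would converge to a tuple all of whose products are traceless. Such a tuple is conjugate to a strictly upper-triangular one, hence to one of norm less than $1/2$. For large $\nu$ the same conjugation would decrease $|A^\nu|$, contradicting minimality.

At $t=\theta S_\nu$ the terms of~\eqref{eq:Fseries} with $j(\mathbf w)\ge J$ add up to at most $\theta^JF_m(h_\nu(S_\nu))$, and only finitely many terms remain. So it suffices to show that $b^\nu_{\mathbf w}\to0$ when $j(\mathbf w)\ge1$. Suppose this fails for some $\mathbf w_0$. Passing to a subsequence, assume that $b_{\mathbf w_0}^\nu\ge\delta>0$ and $S_\nu\ge2$.

We use Robinson's field of asymptotic numbers~\cite{li-ro}. Fix a non-principal ultrafilter $\mc U$. On the ring of complex sequences $a=(a_\nu)$ satisfying $|a_\nu|\le S_\nu^r$ for some $r$, put
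\[
\|a\|=\lim\nolimits_{\mc U}|a_\nu|^{1/\log S_\nu}.
\]
This function is multiplicative and ultrametric. It is at most $1$ on bounded sequences and equals $1$ on non-zero constants. If $\|a\|>0$, then $|a_\nu|\ge S_\nu^{-r}$ on a set of $\mc U$ for some $r$. Hence the quotient $\mathbb K$ by the ideal $\{\|a\|=0\}$ is a field. The tuple $A=(A^\nu)$ and the element $\varepsilon=(S_\nu^{-1/2})$, of absolute value $e^{-1/2}$, satisfy the hypotheses of Lemma~\ref{lem:valued}. But $\|\tr_{\mathbf w_0}(A)\|=\|\varepsilon\|^{j(\mathbf w_0)}$, which contradicts its conclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typeI}]
Let $d=(n^2)!$ and $F=\sum_{m=1}^{n^2}F_m^{d/m}$. This polynomial is homogeneous of degree $d$. A bound on $F$ bounds the characteristic polynomial of $\Phi_h$, so $F_m\le C_mF^{m/d}$ on positive forms for every $m\ge1$. The function $F(h(t))$ has non-negative Taylor coefficients, hence it is convex and non-decreasing.
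\medskip

\emph{Step 1: $(\tm-t)F(h(t))^{1/d}$ is bounded.} We may assume that $F(h(t))\to\infty$. For large $j$ define $t_j$ by $F(h(t_j))=2^j$, and put $s_j=t_{j+1}-t_j$, $u_j=2^{j/d}s_j$. By convexity $s_{j+1}\le2s_j$, so $u_{j+1}\le4u_j$.

Suppose that $u_j$ is unbounded. Then along some sequence of indices $u_{j+1}\ge u_j$ and $u_{j+1}\to\infty$. For these indices $u_j\to\infty$ and $s_{j+1}\ge s_j/2$. The rescaled solutions $k_j(s)=2^{-j/d}h(t_j+2^{-j/d}s)$ then satisfy
\[
F(k_j(0))=1,\qquad F(k_j(u_j))=2,\qquad F(k_j(3u_j/2))\le4.
\]
This contradicts Lemma~\ref{lem:drift} with $\theta=2/3$. So $u_j$ is bounded, and $\tm-t_j=\sum_{i\ge j}s_i\le C2^{-j/d}$. The claim follows by monotonicity.
\medskip

\emph{Step 2: the bounds for $R$.} Suppose that $(\tm-t)R(h(t))$ is unbounded. Choose $t_\nu\to\tm$ at which this function attains its maximum over $[0,t_\nu]$ and tends to infinity. Put $R_\nu=R(h(t_\nu))$, so that $R(h(t))\le R_\nu$ for $t\le t_\nu$. Consider the solutions
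\[
k_\nu(s)=R_\nu^{-1}h\bigl(t_\nu+(s-2n^2)/R_\nu\bigr),\qquad 0\le s\le2n^2.
\]
We have $R(k_\nu(0))\le1$ and $R(k_\nu(2n^2))=1$. By Step~1, $F(k_\nu(0))\to0$. So a subsequence of $[\mf g,k_\nu(0)]$ converges to a point $[\mf g_\infty,k]$ at which all $F_m$ vanish. Then $\tr(\ad x)^m=0$ for all $x\in\mf g_\infty$ and $m\ge1$, and $\mf g_\infty$ is nilpotent by Engel's theorem. The solution starting at $k$ has $R=1$ at time $2n^2$, which contradicts Lemma~\ref{lem:series}.

For the lower bound, note that the solution starting at $(\tm-t)h(t)$ has existence time $1$. Hence the points $[\mf g,(\tm-t)h(t)]$ cannot accumulate at the abelian bracket. The bound for $h(t)$ follows by integrating $h'\le R(h)h$.
\medskip

\emph{Step 3: the curvature of $G/H$.} Fix $x\in G/H$ and let $r=\dim G/H$. Choose a frame of $h$, viewed as vector fields, so that $e_1,\dots,e_r$ are orthonormal at $x$ and the other fields vanish at $x$. The tangent bundle is a quotient of the flat bundle with fiber $\mf g$. The formulas for the connection and curvature of a quotient bundle \cite[\S0.5]{gr-ha} give, at $x$,
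\[
\nabla e_i=0\quad(i\le r),\qquad \Omega(\xi,\bar\xi,\eta,\bar\eta)=\sum_{l>r}|g(\nabla_\xi e_l,\bar\eta)|^2.
\]
So for $i,j\le r<l$ we have $T(e_i,e_j)=-[e_i,e_j]$ and $\nabla_{e_i}e_l=[e_i,e_l]$ at $x$. Evaluation at $x$ does not increase norms, hence $|\Omega|+|T|^2\le C(n)R(h)$.
\end{proof}

\section{Limits at the singular time}

In this section we describe the limits of $(\tm-t)h(t)$ for the following class of initial data.

\begin{definition}
A form on a semisimple Lie algebra is \emph{real} if it lies in $\Sym^2(\mf k)$ for some compact real form $\mf k$. A form on an arbitrary $\mf g$ has \emph{real quotients} if its image in each simple quotient of $\mf g$ is real.
\end{definition}

\begin{example}\label{ex:sl2}
Every positive form on $\mf{sl}(2,\C)$ is real. Indeed, by Takagi's factorization it has a frame in which the complex bilinear Killing form is diagonal with negative entries. Since $O(3,\C)=\pm\operatorname{Aut}\mf{sl}(2,\C)$, the real span of this frame is a compact real form.

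By \cite[Example 5.2]{us-17}, the flow then becomes $\lambda_1'=\lambda_2\lambda_3$ together with its cyclic permutations. The differences $d_i=\lambda_i^2-\lambda_1^2$ are constant, all $\lambda_i$ blow up, and $h(t)$ pinches towards the Killing form. The function $u=1/\lambda_1$ satisfies $u'=-\sqrt{(1+d_2u^2)(1+d_3u^2)}$. Hence $h(t)$ is meromorphic at $\tm$, with a simple pole.
\end{example}

\begin{theorem}\label{thm:real}
Let $\mf g$ be reductive and non-abelian, and let $h_0$ have real quotients. Then $(\tm-t)h(t)$ converges to a form $\sigma\ne0$ with $\sigma^\#=\sigma$. It is a positive real form on a semisimple subalgebra of $\mf g$.
\end{theorem}
\begin{proof}
First let $\mf g$ be simple, so that $h(t)\in\Sym^2(\mf k)$. We use the well-known gradient structure of Hamilton's equation (cf.~\cite{ha-86} and \cite[\S4]{us-17}). For the invariant scalar product the form $\langle h\#k,l\rangle$ is totally symmetric, so the cubic $P(h)=\langle h^\#,h\rangle$ has gradient $3h^\#$. For $u=h/|h|$ and $ds=|h|\,dt$ we get
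\begin{equation}\label{eq:sphere}
\pd_su=u^\#-\langle u^\#,u\rangle u,\qquad \pd_t|h|^{-1}=-\langle u^\#,u\rangle.
\end{equation}
The first equation is the gradient flow of $P/3$ on the unit sphere. Since $\pd_s\log|h|=P(u)$ is bounded and $|h|\to\infty$, we have $s\to\infty$. By \L ojasiewicz's theorem~\cite{lo}, trajectories of a real analytic gradient flow on a compact manifold converge to critical points. So $u\to u_\infty$, where $u_\infty^\#=P(u_\infty)u_\infty$ and $P(u_\infty)\ge P(h_0/|h_0|)>0$. The second equation now gives
\begin{equation}\label{eq:sigma}
(\tm-t)h\to\sigma:=u_\infty/P(u_\infty),\qquad \sigma^\#=\sigma,\qquad |\sigma|^{-1}\ge P(h_0/|h_0|).
\end{equation}
If $\mf l\subset\mf k$ is the range of $\sigma\ge0$, then the range of $\sigma^\#$ is $[\mf l,\mf l]$. So $\mf l$ is a perfect subalgebra of $\mf k$, hence semisimple.

In general, split $\mf g$ into its center and its simple ideals. The corresponding blocks of $h$ evolve independently of each other. By positivity, $\tm$ is the smallest existence time of a diagonal block. Multiply the diagonal blocks of $h_0$ by $c<1$, with $c$ so close to $1$ that the form remains positive. The new solution exists until $\tm/c$ and has the same off-diagonal blocks as $h(t)$. So these blocks are analytic at $\tm$, and the claim follows from the simple case.
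\end{proof}

To pass to arbitrary Lie algebras, consider the curve
\[
x(\tau)=[\mf g,(\tm-t)h(t)]\in\mc L,\qquad \tm-t=\tm e^{-\tau}.
\]
By Theorem~\ref{thm:typeI} it is precompact and stays away from the abelian bracket. It is a trajectory of the local semiflow $\psi_\tau[\mf g,k(0)]=[\mf g,e^{-\tau}k(1-e^{-\tau})]$, where $k(\cdot)$ solves~\eqref{eq:ODE}.

Any fixed point $[\mf g,k]$ of $\psi$ is a shrinking soliton. Indeed, the forms $e^{-\tau}k(1-e^{-\tau})$ then lie in the orbit $\operatorname{Aut}(\mf g)\cdot k$, which is a submanifold because the action on positive forms is proper. So $k^\#-k$ is tangent to this orbit.

\begin{lemma}\label{lem:fuchs}
Let $\tm<\infty$ and let $\mf n\subset\mf g$ be a nilpotent ideal. Assume that the image $h_{00}$ of $h$ in $\mf g/\mf n$ is meromorphic at $\tm$, and that $(\tm-t)h_{00}\to\sum x_i\otimes\bar x_i$ with all $x_i$ in a compact semisimple real subalgebra. Then $x(\tau)$ converges to a fixed point of $\psi$.
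\end{lemma}
\begin{proof}
Put $z=\tm-t$. Let $\mc A$ be the ring of finite sums of germs $f(z)z^\gamma\log^az$, with $f$ holomorphic at $0$, $\gamma\in\R$ and integer $a\ge0$. It is closed under integration. Each non-zero element is asymptotic to some $cz^\gamma\log^az$ as $z\to0^+$. So a bounded quotient of two elements has a limit.

The linear part of~\eqref{eq:triangular} has at most a simple pole at $z=0$, with residue $-\sum\rho_a(x_i)\otimes\bar{\rho_b(x_i)}$. For suitable scalar products all $\rho_a(x_i)$ are skew-Hermitian, so the residue has real spectrum. By the classical theory of regular singular points, a fundamental matrix and its inverse have entries in $\mc A$. Variation of constants and induction on $a+b$ show that all entries of $h$ lie in $\mc A$. By Lemma~\ref{lem:invariants}, each $I_Q(x(\tau))$ is a bounded quotient of elements of $\mc A$. Hence $x(\tau)$ converges, and the limit of a trajectory is a fixed point.
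\end{proof}

\begin{theorem}\label{thm:shrinker}
Let $\mf g$ be non-solvable.
\begin{enumerate}
\item If all simple quotients of $\mf g$ are isomorphic to $\mf{sl}(2,\C)$, for instance if $\dim\mf g\le7$, then for every $h_0>0$ the curve $x(\tau)$ converges to a non-abelian shrinking soliton.
\item If $h_0$ has real quotients, then there is a non-empty compact set $\Sigma\subset\mc L$ of non-abelian shrinking solitons such that
\[
\lim_{S\to\infty}\frac1S\int_0^S\operatorname{dist}(x(\tau),\Sigma)\,d\tau=0.
\]
In particular, $x(\tau)$ converges to a shrinking soliton along some sequence $\tau_\nu\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\rho$ be the direct sum of the composition factors of the adjoint representation. Then $\mf n=\ker\rho$ is a nilpotent ideal, and $\mf g/\mf n$ is reductive and non-abelian. In both cases Example~\ref{ex:sl2}, Lemma~\ref{lem:triangular} and Theorem~\ref{thm:real} give $(\tm-t)h_{00}\to\sigma$, where $\sigma=\sigma^\#$ is a positive real form on a semisimple subalgebra $\mf s\subset\mf g/\mf n$.

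(i) By Example~\ref{ex:sl2} and the last paragraph of the proof of Theorem~\ref{thm:real}, $h_{00}$ is meromorphic at $\tm$. So Lemma~\ref{lem:fuchs} applies.

(ii) Let $X$ be the $\omega$-limit set of $x(\tau)$ and take $[\mf g_\infty,k]\in X$. Choose $t_\nu\to\tm$ and frames $e^\nu$ of $(\tm-t_\nu)h(t_\nu)$ whose structure constants converge to those of a frame $e$ of $k$. The images of $e_i^\nu$ in $\mf g/\mf n$ are bounded. So we may assume that they converge to vectors $y_i$, and then $\sum y_i\otimes\bar y_i=\sigma$. The map $e_i\mapsto y_i$ is a surjective homomorphism $\pi\colon\mf g_\infty\to\mf s$ taking $k$ to $\sigma$. For $v=\sum a_ie_i$ and $m\ge1$,
\[
\tr(\ad v)^m=\lim_\nu\tr\Bigl(\sum a_i\ad e_i^\nu\Bigr)^m=\tr\rho(\pi v)^m.
\]
Hence $\ker\pi$ is a nilpotent ideal, by Engel's theorem. The solution starting at $k$ projects to $\sigma/(1-t)$. By Lemma~\ref{lem:triangular} its existence time is $1$, and Lemma~\ref{lem:fuchs} applies to it.

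Thus $\psi$ is a continuous semiflow on the closure of the curve $x$, and every trajectory in $X$ converges to a point of the compact set $\Sigma$ of fixed points in $X$. Any weak limit $\eta$ of the measures $S^{-1}\int_0^S\delta_{x(\tau)}d\tau$ as $S\to\infty$ is $\psi$-invariant and supported on $X$. For $f=\operatorname{dist}(\cdot,\Sigma)$ dominated convergence gives $\int f\,d\eta=\int f\circ\psi_\tau\,d\eta\to0$. So $\int f\,d\eta=0$ for every such $\eta$, which is the claim.
\end{proof}

For general Hermitian forms on a simple Lie algebra, equation~\eqref{eq:ODE} is the gradient flow of a cubic with respect to an indefinite scalar product, and the proof of Theorem~\ref{thm:real} breaks down. Theorem~\ref{thm:typeI} still provides blow-up limits, but the following remains open.

\begin{problem}\label{pr:open}
Does $x(\tau)$ converge to a shrinking soliton for every non-solvable $\mf g$ and every $h_0>0$?
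\end{problem}

\section{Pinching on simple Lie groups}

In this section $\mf g$ is simple and $G$ is its adjoint group. We say that $h_0$ \emph{pinches to the orbit of} $\sigma$ if $h(t)/|h(t)|$ converges to a positive multiple of a form in $G\cdot\sigma$.

For a simple subalgebra $\mf s\subset\mf g$ put $\kappa_{\mf s}=\sum x_i\otimes\bar x_i$. Here $\{x_i\}$ is an orthonormal basis of a compact real form of $\mf s$, for the invariant metric normalized by $-\sum(\ad x_i)^2|_{\mf s}=2$. Then $\kappa_{\mf s}^\#=\kappa_{\mf s}$. We write $\kappa=\kappa_{\mf g}$. The pinching conjecture asserts that every $h_0>0$ pinches to the orbit of $\kappa$.

Let $C_V$ be the eigenvalue of $-\sum x_i^2$ on an irreducible module $V$ of the compact real form. For irreducible summands $V,W\subset\mf g$, the operator $\Phi_{\kappa_{\mf s}}$ acts on an irreducible summand $U\subset V\otimes\bar W$ by the scalar
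\begin{equation}\label{eq:casimir}
\tfrac12(C_V+C_W-C_U).
\end{equation}

\begin{lemma}\label{lem:stable}
Let $\sigma^\#=\sigma\ne0$. Assume that the eigenvalues $2$ and $1$ of $\Phi_\sigma$ have algebraic multiplicities $1$ and $\dim_\R G\cdot\sigma$, and that all other eigenvalues have real part less than $1$. Then every Hermitian form close to $\sigma$ pinches to the orbit of $\sigma$.
\end{lemma}
\begin{proof}
Equations~\eqref{eq:sphere} hold on $\Sym^{1,1}(\mf g)$ for any Euclidean norm. The linearization of the first one at $\sigma/|\sigma|$ has eigenvalues $(\lambda-1)/|\sigma|$, where $\lambda\ne2$ runs over the spectrum of $\Phi_\sigma$. The tangent space of $G\cdot\sigma$ lies in $\ker(\Phi_\sigma-1)$, while $\Phi_\sigma\sigma=2\sigma$. So near $\sigma$ the orbit projects to a manifold of equilibria on the sphere. Its dimension equals the multiplicity of the eigenvalue $0$, and all other eigenvalues have negative real part. Under these conditions every trajectory starting near $\sigma/|\sigma|$ converges to a point of this manifold \cite[Theorem 2.1]{psz}.
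\end{proof}

\begin{theorem}\label{thm:pinching}
Let $\mf g$ be a simple Lie algebra.
\begin{enumerate}
\item Let $\mf s\simeq\mf{sl}(2,\C)$ be the subalgebra of a long root. A non-empty open set of positive forms pinches to the orbit of the rank three form $\kappa_{\mf s}$. The pinching conjecture holds if and only if $\mf g\simeq\mf{sl}(2,\C)$.
\item All forms in a neighborhood of $\kappa$ pinch to the orbit of $\kappa$ if and only if $\mf g$ is $\mf{sl}(2,\C)$, $\mf{so}(N,\C)$ with $N\ge7$, or exceptional.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) A long root has Cartan integers $0,\pm1$ with all roots not proportional to it. So $\mf g=\mf s\oplus\mf z\oplus(\C^2)^{\oplus m}$ as an $\mf s$-module, where $\mf z$ is the centralizer of $\mf s$. The module of spin $j$ has $C=j(j+1)$. The operator $\Phi_{\kappa_{\mf s}}$ vanishes on all blocks involving $\mf z$. By~\eqref{eq:casimir} its remaining eigenvalues are
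\[
\begin{array}{c|c|c}
\text{block}&\text{eigenvalues}&\text{multiplicities}\\ \hline
\mf s\otimes\mf s&2,\ 1,\ -1&1,\ 3,\ 5\\
\mf s\otimes\C^2\text{ or }\C^2\otimes\mf s&1,\ -1/2&2,\ 4\\
\C^2\otimes\C^2&3/4,\ -1/4&1,\ 3
\end{array}
\]
Thus the eigenvalue $1$ has multiplicity $3+4m$. The stabilizer of $\kappa_{\mf s}$ normalizes $\mf s$, so its Lie algebra is $\mf{su}(2)\oplus\mf z$, of real codimension $3+4m$. Lemma~\ref{lem:stable} applies, and every neighborhood of $\kappa_{\mf s}\ge0$ contains an open set of positive forms. This refutes the conjecture if $\mf g\ne\mf s$. For $\mf g=\mf s$ it holds by Example~\ref{ex:sl2}.

(ii) For $\mf{sl}(N,\C)$, $N\ge3$, Stanfield \cite[Theorem 1.3]{st-2} constructed forms arbitrarily close to $\kappa$ which do not pinch to its orbit. For the other algebras we use the known decomposition of $\mf g\otimes\mf g$ and its Casimir eigenvalues (see~\cite{la-ma}). The linearization at $\kappa$ has also been studied in the physics literature~\cite{ksl}, where~\eqref{eq:ODE} appears as a renormalization group equation.

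By~\eqref{eq:casimir}, on $\Lambda^2\mf g$ the operator $\Phi_\kappa$ equals $1$ on the summand $\mf g$ and $0$ on its complement. On $\Sym^2\mf g$ it equals $2$ on the line of $\kappa$, and $-2/h^\vee$ on the Cartan square of $\mf g$, where $h^\vee$ is the dual Coxeter number. The remaining eigenvalues are
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c|c}
\mf{so}(N,\C)&\mf{sp}(2N,\C)&\mf g_2&\mf f_4&\mf e_6&\mf e_7&\mf e_8\\ \hline
\frac4{N-2},\ \frac{N-4}{N-2}&\frac1{N+1},\ \frac{N+2}{N+1}&\frac56&\frac59&\frac12&\frac49&\frac25
\end{array}
\]
Since $\dim_\R G\cdot\kappa=\dim_\C\mf g$, Lemma~\ref{lem:stable} applies to $\mf{so}(N,\C)$, $N\ge7$, and to the exceptional algebras.

For $\mf{sp}(2N,\C)$, $N\ge2$, there is an eigenvalue greater than $1$ on $\Sym^2(\mf k)$. So $\kappa/|\kappa|$ is not a local maximum of $P$ on the unit sphere, and there are $h_0\in\Sym^2(\mf k)$ arbitrarily close to $\kappa$ with $P(h_0/|h_0|)>P(\kappa/|\kappa|)=|\kappa|^{-1}$. By~\eqref{eq:sigma} the limit $\sigma$ satisfies $|\sigma|<|\kappa|$. If $\sigma=c\Ad_g\kappa$, then $\sigma^\#=\sigma$ forces $c=1$. But $F_2$ is $G$-invariant and restricts to a positive multiple of $|\cdot|^2$ on $\Sym^2(\mf k)$, so we would get $|\sigma|=|\kappa|$. Hence $h_0$ does not pinch to the orbit of $\kappa$.
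\end{proof}

\begin{example}[Projective plane]
Let $\mf g=\mf{sl}(3,\C)$ act on $\C P^2$, and take $h_0$ in the open set from Theorem~\ref{thm:pinching}(i). After a projective transformation,~\eqref{eq:sphere} gives $(\tm-t)h\to\kappa_{\mf s}$, where $\mf s$ acts linearly on $\C^2\subset\C P^2$. This action is transitive on $\C^2\setminus0$ and commutes with dilations. So on compact subsets of $\C^2\setminus0\simeq S^3\times\R$ the metrics $g(t)/(\tm-t)$ converge to a dilation-invariant, hence complete, metric. The rescaled flow has bounded Chern curvature and torsion, but it develops an infinitely long neck.
\end{example}

\section{HCF-Einstein metrics}

In this section we construct positive solutions of $h^\#=h$. By Theorem~\ref{thm:us}, each of them induces a scale-static solution of the HCF on every $G/H$. We use the ansatz of D'Atri and Ziller for Einstein metrics on compact groups~\cite{da-zi}; a special case of it appears in~\cite{st-2}.

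Let $\mf k=\mf l\oplus\mf p$ be a symmetric decomposition of a compact simple Lie algebra. Let $\mf l=\bigoplus\mf l_j$ be the splitting into simple ideals and the center, and let $\kappa=\sum\kappa_j+\kappa_{\mf p}$ be the corresponding orthogonal splitting of $\kappa$. Denoting Killing forms by $B$, define $\alpha_j$ and $\beta_j$ by
\[
B_{\mf l_j}=\alpha_jB_{\mf k}|_{\mf l_j},\qquad \beta_j=2(1-\alpha_j)\dim\mf l_j/\dim\mf p.
\]

\begin{lemma}
The form $h=\sum a_j\kappa_j+b\kappa_{\mf p}$ with $b\ne0$ satisfies $h^\#=h$ if and only if
\begin{equation}\label{eq:einstein}
\alpha_ja_j^2+(1-\alpha_j)b^2=a_j\quad\text{for all }j,\qquad \sum_j\beta_ja_j=1.
\end{equation}
\end{lemma}
\begin{proof}
Identify $\mf k$ with $\mf k^*$ using $\kappa^{-1}=-B_{\mf k}/2$. If $\{x_i\}$ is an orthonormal eigenbasis of $h$ with eigenvalues $\lambda_i$, then $h^\#(x,x)=\frac12\sum_{i,l}\lambda_i\lambda_l\langle[x,x_i],x_l\rangle^2$. For $x\in\mf l$ this equals
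\[
-\tfrac12\sum_ja_j^2\tr_{\mf l_j}(\ad x)^2-\tfrac12b^2\tr_{\mf p}(\ad x)^2,
\]
which gives the first group of equations. The form $h^\#$ is invariant under $\mf l$ and under the involution, and $\mf p$ is irreducible. So the rest of $h^\#$ is a multiple of $\kappa_{\mf p}$. Taking the trace over $\mf p$ shows that the factor is $b\sum\beta_ja_j$.
\end{proof}

\begin{theorem}\label{thm:einstein}
Let $\mf k$ be $\mf{su}(N)$ with $N\ge5$, $\mf{so}(N)$ with $N\ge7$, or exceptional. Then there is a positive definite $h\in\Sym^2(\mf k)$ with $h^\#=h$ which is not proportional to the image of $\kappa$ under any automorphism of $\mf k\otimes\C$.
\end{theorem}
\begin{proof}
In an orthonormal basis of $\mf k$, an automorphism of $\mf k\otimes\C$ is a complex orthogonal matrix $g$. It takes $\kappa$ to $k=gg^*$, and $k\bar k=\mathrm{Id}$. If $k$ has real entries, then $k=\kappa$ by positivity. So it suffices to find a positive solution of~\eqref{eq:einstein} with $a_1\ne a_2$.

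For $\mf{su}(N)$ take $\mf l=\mf{su}(p)\oplus\mf{su}(q)\oplus\mf u(1)$ with $p+q=N$ and $2\le p<q$. Here
\[
\alpha=\Bigl(\frac pN,\frac qN,0\Bigr),\qquad \beta=\Bigl(\frac{p^2-1}{pN},\frac{q^2-1}{qN},\frac1{pq}\Bigr).
\]
The values $a_1=Ny/p$, $a_2=Ny/q$, $a_3=b^2=N^2y(1-y)/(pq)$ solve the first group of equations for every $y\in(0,1)$. The last equation becomes
\[
(2-p^{-2}-q^{-2})\,y+N^2y(1-y)/(pq)^2=1.
\]
Its left-hand side vanishes at $y=0$ and exceeds $1$ at $y=1$, so there is a root in $(0,1)$.

For $\mf{so}(N)$ take $\mf l=\mf{so}(4)\oplus\mf{so}(N-4)=\mf{su}(2)\oplus\mf{su}(2)\oplus\mf{so}(N-4)$. If $N=8$, we give both ideals of the last summand the same coefficient. Here
\[
\alpha=\frac{(2,\,2,\,N-6)}{N-2},\qquad \beta=\frac{(3/2,\,3/2,\,N-5)}{N-2}.
\]
The equation with $j=3$ is solved by
\[
a_3=\frac{N-2}{4(N-5)},\qquad b^2=\frac{(N-2)^2(3N-14)}{64(N-5)^2}.
\]
The equations with $j=1,2$ are the same quadratic equation. Its discriminant $1-\frac{(N-4)(3N-14)}{8(N-5)^2}$ is positive for $N\ge7$, and we let $a_1\ne a_2$ be its two positive roots. Then $a_1+a_2=(N-2)/2$, so $\sum\beta_ja_j=\frac34+\frac14=1$.

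For the exceptional algebras take $\mf l=\mf{su}(2)\oplus\mf l_2$, where $\mf{su}(2)$ corresponds to a long root and $\mf l_2$ is its centralizer. Substitution shows that the following values solve~\eqref{eq:einstein}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|cc|cc|ccc}
\mf k&\mf l_2&\alpha_1&\alpha_2&\beta_1&\beta_2&a_1&a_2&b^2\\ \hline
\mf g_2&\mf{su}(2)&1/2&1/6&3/8&5/8&44/29&20/29&616/29^2\\
\mf f_4&\mf{sp}(3)&2/9&4/9&1/6&5/6&147/37&15/37&819/37^2\\
\mf e_6&\mf{su}(6)&1/6&1/2&1/8&7/8&60/11&4/11&72/11^2\\
\mf e_7&\mf{so}(12)&1/9&5/9&1/12&11/12&312/37&12/37&819/37^2\\
\mf e_8&\mf e_7&1/15&3/5&1/20&19/20&245/17&5/17&175/17^2
\end{array}
\]
In all cases $a_1\ne a_2$.
\end{proof}

\begin{remark}
For $\mf{su}(2)$ the form $\kappa$ is the only positive solution, by Example~\ref{ex:sl2}. We do not know whether the same holds for the remaining algebras $\mf{su}(3)$, $\mf{su}(4)$ and $\mf{sp}(N)$, $N\ge2$.
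\end{remark}

\begin{example}[A non-semisimple group]\label{ex:g2}
Let $\mf g=\mf g_2\ltimes V$, where $V=\C^7$ is the smallest non-trivial representation of the complex Lie algebra $\mf g_2$, regarded as an abelian ideal. This Lie algebra is perfect and not semisimple. The Casimir eigenvalue of $V$ is half that of the adjoint representation, so $C_V=1$ in our normalization. Let $k\in\Sym^{1,1}(V)$ be a positive form invariant under the compact real form. Then $k^\#=0$, and $\kappa_{\mf g_2}\#k=C_Vk=k$ by~\eqref{eq:casimir}. Hence $h=\kappa_{\mf g_2}+k$ is positive definite and satisfies $h^\#=h$. This provides the example asked for in \cite[\S2]{st-2}.
\end{example}

\end{document}
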